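\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\define}[1]{\emph{#1}}
\newcommand{\restrict}{\restriction}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Free subgroups and continuous reductions]{Free subgroups, continuous reductions, and universal countable Borel equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countable group with a nonabelian free subgroup has an action whose orbit equivalence relation is universal. Thomas has asked whether any other group does. His question is one of several, going back to a question of Slaman and Steel about Turing equivalence, that turn on whether a reduction of the universal relation $E_\infty$ can gain anything by being nonuniform.

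We settle the continuous forms of these problems. We show that $E_\infty$ is continuously reducible to a continuous action of a countable group $G$ if and only if $G$ contains $F_2$. More generally, a continuous reduction of $E_\infty$ becomes uniform on a compact copy of $E_\infty$. It follows that $E_\infty$ is not continuously reducible to many-one equivalence, and is not an increasing union of nonuniversal $F_\sigma$ equivalence relations. The corresponding questions for arbitrary Borel functions and relations remain open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Action universal groups}

A basic problem about countable Borel equivalence relations is to determine how the algebraic structure of a group limits the complexity of its actions. This is not understood even for actions of the greatest possible complexity.

Let $E$ and $F$ be equivalence relations on Polish spaces $X$ and $Y$. A function $f\colon X\to Y$ is a \define{homomorphism} from $E$ to $F$ if $xEy$ implies $f(x)Ff(y)$. It is a \define{reduction} if the converse also holds, and an \define{embedding} if it is an injective reduction. A Borel equivalence relation with countable classes is \define{universal} if every other such relation has a Borel reduction to it. We refer to \cite{JKL} for background.

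Let $F_2$ be the free group of rank two, and let $E_\infty$ be the orbit equivalence relation of the shift action of $F_2$ on the compact space $2^{F_2}$. Dougherty, Jackson, and Kechris \cite{DJK} proved that $E_\infty$ is universal. A countable group $G$ is called \define{action universal} if it has a Borel action on a Polish space $Y$ whose orbit equivalence relation $E^Y_G$ is universal. Groups containing $F_2$ are action universal \cite{DJK}, and amenable groups are not \cite{JKL}.

\begin{question}[Thomas \cite{T12}]\label{q:Thomas}
Does every action universal group contain a copy of $F_2$?
\end{question}

Marks \cite{M17} showed that the answer is yes if the reductions are required to be \emph{uniform}, in a sense recalled below. Roughly, this means that the element of $G$ carrying $f(x)$ to $f(x\gamma)$ depends on $\gamma$ but not on $x$. We replace this algebraic hypothesis by a topological one, which allows the element to take infinitely many values as $x$ varies.

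\begin{thm}\label{thm:groups}
For a countable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ contains a copy of $F_2$.
\item There are a continuous action of $G$ on a Polish space $Y$ and a continuous reduction from $E_\infty$ to $E^Y_G$.
\item There are a continuous action of $G$ on a Polish space $Y$ and a countable-to-one continuous homomorphism from $E_\infty$ to $E^Y_G$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:groups} falls short of answering Question~\ref{q:Thomas} in full. A Borel function can be made continuous by refining the topology of its domain, but our proof needs the usual topology on $2^{F_2}$. In general, continuous and Borel reducibility differ for countable Borel equivalence relations \cite{T09}.

\subsection{Uniformity and increasing unions}

Uniform universality was introduced by Montalb\'an, Reimann, and Slaman. We use the formulation of Marks, Slaman, and Steel \cite{MSS}. Let $\{\phi_i\}_{i\in\omega}$ be partial Borel functions on $Y$, including the identity and closed under composition. They \define{generate} the equivalence relation in which $x$ is equivalent to $y$ \define{via} $(i,j)$ if $\phi_i(x)=y$ and $\phi_j(y)=x$. A homomorphism $f$ between two relations with given generating families is \define{uniform} if there is a function $u$ such that whenever $x$ is equivalent to $y$ via $(i,j)$, then $f(x)$ is equivalent to $f(y)$ via $u(i,j)$. A relation with a generating family is \define{uniformly universal} if every other one has a uniform Borel reduction to it. The relation $E_\infty$, generated by the shift, is uniformly universal \cite{MSS}.

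Marks \cite{M17} conjectured that a universal relation is uniformly universal for every generating family. This would give a positive answer to Question~\ref{q:Thomas}. Theorem~\ref{thm:groups} is a reflection of the fact that his conjecture holds for continuous reductions.

\begin{thm}\label{thm:uniform}
Let $E$ be generated by a family of partial functions with $F_\sigma$ graphs on a Polish space. If there is a continuous reduction from $E_\infty$ to $E$, then $E$ is uniformly universal with respect to this family.
\end{thm}

An older problem of the same kind concerns Turing equivalence $\equiv_T$. We state its Borel version.

\begin{question}[Slaman and Steel \cite{SS}]\label{q:SS}
Is $\equiv_T$ an increasing union of Borel equivalence relations $E_n$ such that no class $[x]_{E_n}$ contains an infinite sequence of distinct reals uniformly computable from $x$?
\end{question}

Day and Marks \cite{DM} proved that a positive answer would make many-one equivalence universal, and would refute Marks's conjecture. They also showed that such a union exists on a conull set for any given probability measure, and observed that one exists on a comeager set. There has since been substantial progress on Turing equivalence: Steifer \cite{Steifer} has proved that it is not universal, and Liu \cite{Liu} that it is not Borel bounded. These results do not decide Question~\ref{q:SS}. We exclude the $F_\sigma$ witnesses.

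\begin{thm}\label{thm:unions}\mbox{}
\begin{enumerate}
\item If $E_\infty$ is an increasing union of $F_\sigma$ equivalence relations $E_n$, then $E_\infty$ embeds continuously into some $E_n$.
\item Suppose $\equiv_T$ is an increasing union of equivalence relations $E_n$ that are relatively $F_\sigma$ in $\equiv_T$. Then some class $[x]_{E_n}$ contains an infinite sequence of distinct reals uniformly computable from $x$.
\end{enumerate}
\end{thm}

All three theorems follow from a Ramsey theorem for countable closed covers of the shift. We prove it in Section~\ref{sec:main} and apply it in Section~\ref{sec:cor}.

\section{The uniformity of continuous reductions}\label{sec:main}

Marks \cite{M16,M17} used games to find, inside one piece of a partition of the shift of a free product, an equivariant copy of the shift of one factor. To make a reduction uniform we need more. If $H$ is a subgroup of $F_2$, we must control not only the points of an $H$-orbit, but also every point visited on the way from one of them to another. We shall do this by combining games like those of Marks with an eigenvalue estimate.

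\subsection{Basic definitions}

Write $\Gamma=F_2=\langle a,b\rangle$ and $S=\{a,b,a^{-1},b^{-1}\}$. Let $|\gamma|$ be the length of $\gamma$, let $B_m=\{\gamma:|\gamma|\le m\}$, and let $\Gamma_s$ be the set of reduced words beginning with $s\in S$. We view $\Gamma$ as a tree in which $\gamma$ is adjacent to $\gamma s$. A \define{side edge} of a subtree $T$ is a pair $(\gamma,s)$ with $\gamma\in T$ and $\gamma s\notin T$. The sets $\gamma\Gamma_s$, for side edges $(\gamma,s)$, partition $\Gamma\setminus T$.

All shifts act on the right: $(x\gamma)(\delta)=x(\gamma\delta)$. Most of the proof takes place in
\[X=(2^\omega)^\Gamma=2^{\Gamma\times\omega}.\]
We call $|\gamma|+k$ the \define{rank} of the bit $x(\gamma,k)$.

For $m\ge1$, an \define{$m$-pattern} is a function $p\colon B_m\times m\to2$. Let $P_m$ be the set of $m$-patterns, and let $x|m\in P_m$ be the restriction of $x\in X$. A function on $X$, or a subset of $X$, is \define{$m$-local} if it depends only on $x|m$. We then also regard it as a function on, or a subset of, $P_m$. Each locally constant function is $m$-local for all large $m$.

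Write $p\to_s q$ if $p(s\gamma,k)=q(\gamma,k)$ whenever both sides are defined. Thus $x|m\to_s(xs)|m$ for every $x$. For $s\in\{a,b\}$, an \define{$s$-face} is a function $u\colon(B_m\cap sB_m)\times m\to2$. Let $O_u$ be the set of $m$-patterns extending $u$, and let $I_u$ be the set of $m$-patterns $q$ with $q(\gamma,k)=u(s\gamma,k)$ whenever the right side is defined. For each $s$, the sets $O_u$ partition $P_m$, as do the sets $I_u$. Moreover, $p\to_s q$ if and only if $(p,q)\in O_u\times I_u$ for some $s$-face $u$.

\begin{defn}
An \define{$m$-flow} is a function $t\colon P_m\times S\to\mathbb R$ such that $t(p,s)=-t(q,s^{-1})$ whenever $p\to_s q$. We put
\[N_t(p)=\sum_{s\in S}e^{t(p,s)}.\]
\end{defn}

An $m$-flow amounts to an arbitrary choice of a real $t_u$ for each face $u$: if $u$ is an $s$-face, then $t(p,s)=t_u$ for $p\in O_u$, and $t(q,s^{-1})=-t_u$ for $q\in I_u$. We write $t(x,s)$ for $t(x|m,s)$. An $m$-flow is also an $m'$-flow for every $m'\ge m$.

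\begin{defn}
For $s\in S$, an \define{$s$-strategy} $\sigma$ assigns to each $(\gamma,k)\in\Gamma_s\times\omega$ a Boolean function of the finitely many bits $x(\gamma',k')$ with $\gamma'\notin\Gamma_s$ and $|\gamma'|+k'<|\gamma|+k$. A point $x\in X$ \define{follows} $\sigma$ if each such $x(\gamma,k)$ equals the value of its function. The strategy \define{respects} $p\in P_m$ if, for $(\gamma,k)\in(\Gamma_s\cap B_m)\times m$, the function is the constant $p(\gamma,k)$.
\end{defn}

The $s$-strategies respecting $p$ form a product of finite sets, and hence a compact space.

\begin{lemma}\label{lem:glue}
Let $T\subseteq\Gamma$ be a subtree containing $1$, let $y\colon T\times\omega\to2$, and let $\sigma_{\gamma,s}$ be an $s$-strategy for each side edge $(\gamma,s)$. Then there is a unique $x\in X$ extending $y$ such that $x\gamma$ follows $\sigma_{\gamma,s}$ for each side edge. A bit of $x$ of rank $r$ depends only on the bits of $y$ of rank at most $r$, and on finitely many of the Boolean functions.
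\end{lemma}

\begin{proof}
If $(\gamma,s)$ is a side edge and $\delta\in\Gamma_s$, then $|\gamma\delta|=|\gamma|+|\delta|$. The bit $x(\gamma\delta,k)$ is required to be a given function of bits $x(\gamma\delta',k')$ with $|\delta'|+k'<|\delta|+k$. These bits have smaller rank, so $x$ is defined by recursion on rank.
\end{proof}

By a \define{graph} we mean a finite set $Q$ with two partial injections $v\mapsto va$ and $v\mapsto vb$. Their inverses are written $v\mapsto va^{-1}$ and $v\mapsto vb^{-1}$. There is one edge for each $v\in Q$ and $s\in\{a,b\}$ such that $vs$ is defined. Suppose $Q$ is connected, and fix a base vertex $o$. Reading reduced words from $o$, put
\[T_Q=\{\gamma:o\gamma\text{ is defined}\},\qquad H_Q=\{\gamma\in T_Q:o\gamma=o\}.\]
We use the standard facts about these graphs from \cite{Stallings}. The set $T_Q$ is a subtree of $\Gamma$, and $\gamma\mapsto o\gamma$ is the universal covering of $Q$. Its deck group is $H_Q$, acting by left multiplication. The \define{rank} of $Q$ is the rank of the free group $H_Q$, namely the number of edges minus the number of vertices plus one. Every finitely generated subgroup of $\Gamma$ has the form $H_Q$.

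An \define{$m$-labeling} of $Q$ assigns $p_v\in P_m$ to each vertex so that $p_v\to_s p_{vs}$ whenever $vs$ is defined. A \define{filling} $\Sigma$ of a labeled graph assigns an $s$-strategy $\sigma_{v,s}$ respecting $p_v$ to each pair $(v,s)\in Q\times S$ such that $vs$ is undefined. The fillings form a compact space.

A filling determines a map $\iota_\Sigma\colon2^{H_Q}\to X$. Given $z\in 2^{H_Q}$, define $y$ on $T_Q\times\omega$ by
\[y(\gamma,k)=\begin{cases}
p_{o\gamma}(1,k)&\text{if }k<m,\\
z(\gamma)&\text{if $k=m$ and $\gamma\in H_Q$},\\
0&\text{otherwise.}
\end{cases}\]
Let $\iota_\Sigma(z)$ be the point given by Lemma~\ref{lem:glue}, using $\sigma_{o\gamma,s}$ at the side edge $(\gamma,s)$.

\begin{lemma}\label{lem:iota}
The point $\iota_\Sigma(z)$ depends continuously on $(\Sigma,z)$. Furthermore:
\begin{enumerate}
\item $\iota_\Sigma(zh)=\iota_\Sigma(z)h$ and $\iota_\Sigma(z)(h,m)=z(h)$ for all $h\in H_Q$.
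\item For fixed $\Sigma$, the bit $\iota_\Sigma(z)(\delta,m)$ depends only on $z\restrict(H_Q\cap B_{|\delta|+m})$.
\item $(\iota_\Sigma(z)\gamma)|m=p_{o\gamma}$ for all $\gamma\in T_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuity, (1), and (2) follow from the construction and from Lemma~\ref{lem:glue}, whose uniqueness assertion gives equivariance.

For (3), fix $\delta\in B_m$ and $k<m$. Write $\gamma\delta=\gamma'\delta'$, where $\gamma'$ is the point of $T_Q$ nearest to $\gamma\delta$. Then $\gamma'$ lies on the geodesic from $\gamma$ to $\gamma\delta$. Applying the relations $\to_s$ along this geodesic gives $p_{o\gamma}(\delta,k)=p_{o\gamma'}(\delta',k)$. This equals $\iota_\Sigma(z)(\gamma\delta,k)$: by the definition of $y$ if $\delta'=1$, and otherwise because the strategies at $\gamma'$ respect $p_{o\gamma'}$.
\end{proof}

\subsection{The proof}

Suppose that $X$ is covered by closed sets $A_n$. We want a labeled graph $Q$ of rank two and a filling $\Sigma$ such that, for each $\gamma\in T_Q$, all the points $\iota_\Sigma(z)\gamma$ lie in one $A_n$.

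One might first try to use an invariant probability measure. Finitely many of the $A_n$ cover most of the space, and so a typical orbit has large subtrees inside their union. But a set of arbitrarily small measure can meet almost every periodic subtree. Small measure is therefore not enough for a set to be avoidable.

We shall use a stronger notion of smallness. Informally, we add a multiple of the indicator function of a set to the adjacency operator of the shift, and ask how far the top of the spectrum rises. If it barely rises, the set can be avoided. If it always rises, we can accumulate the gains and obtain a measure which charges the complement of $\bigcup_nA_n$, and this is absurd. No operator theory is needed, since we can take as our definition a variational formula of the type studied by Donsker and Varadhan \cite{DV}.

\begin{defn}
For an $m$-local function $V\colon X\to\mathbb R$, let
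\[\lambda_m(V)=\inf_t\ \max_{p\in P_m}\bigl(N_t(p)+V(p)\bigr),\]
where $t$ ranges over the $m$-flows.
\end{defn}

Our first lemma is a real-valued version of Marks's game argument \cite{M16}. See \cite{BCGGRV} for other finite versions of his games, and for their relation to round elimination in distributed computing.

\begin{lemma}\label{lem:game}
Let $m\le m'$, and let $t'$ be an $m'$-flow. There are an $m$-flow $t^*$ and, for each $p\in P_m$ and $s\in S$, an $s$-strategy $\sigma_{p,s}$ respecting $p$, such that:
\begin{enumerate}
\item If $x|m=p$ and $x$ follows $\sigma_{p,s}$, then $t'(x,s)\ge t^*(p,s)$.
\item For every $p\in P_m$ there is an $x$ with $x|m=p$ and $N_{t^*}(p)\le N_{t'}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s\in\{a,b\}$ and an $s$-face $u$ of level $m$. Two players build a point $x\in X$ extending $u$. In round $n\ge0$, player I chooses the bits of rank $n$ outside $\Gamma_s$, and then player II chooses the bits of rank $n+1$ in $\Gamma_s$. Both must agree with $u$. Player I tries to minimize $t'(x,s)$ and player II tries to maximize it. Each round has finitely many possible moves, and the payoff is decided after a fixed number of rounds. So the game has a value $t^*_u$, and both players have optimal pure strategies. These values define an $m$-flow $t^*$.

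Extend the optimal strategies to arbitrary moves of the opponent by first correcting those moves to agree with $u$. The strategy for II is then an $s$-strategy respecting each $p\in O_u$, and we take it as $\sigma_{p,s}$.

In the coordinates of $xs$, round $n$ consists of I choosing the bits of rank $n+1$ in $\Gamma_{s^{-1}}$, followed by II choosing the bits of rank $n$ outside $\Gamma_{s^{-1}}$. Thus the strategy for I is an $s^{-1}$-strategy respecting each $q\in I_u$, and we take it as $\sigma_{q,s^{-1}}$. It guarantees $t'(xs,s^{-1})=-t'(x,s)\ge-t^*_u=t^*(q,s^{-1})$. This proves (1).

For (2), apply Lemma~\ref{lem:glue} to $T=\{1\}$, any $y$ agreeing with $p$, and the four strategies $\sigma_{p,s}$. The resulting $x$ has $x|m=p$, so (1) applies for all four $s$.
\end{proof}

Part (2) gives $\lambda_m(V)\le\lambda_{m'}(V)$ for $m$-local $V$, and the reverse inequality is immediate. We may therefore write $\lambda(V)$ for any locally constant $V$. The function $\lambda$ is monotone. If $V\ge0$, then
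\[4\le\lambda(V)\le4+\max V.\]
For the upper bound, take $t=0$. For the lower bound, note that the zero pattern $p$ satisfies $t(p,s)=-t(p,s^{-1})$ for every flow $t$, so $N_t(p)\ge4$.

\begin{defn}
An \define{$m$-equilibrium} for an $m$-local $V$ is a pair $(t,\mu)$, where $t$ is an $m$-flow and $\mu$ is a probability measure on $P_m$, such that
\begin{align}
N_t(p)+V(p)&=\lambda(V)&&\text{whenever }\mu(p)>0,\label{eq:tight}\\
\mu(O_u)e^{t_u}&=\mu(I_u)e^{-t_u}&&\text{for every face }u.\label{eq:balance}
\end{align}
\end{defn}

Put $\varphi(r)=e^r-1-r$. This function is convex, and is positive except at $0$.

\begin{lemma}\label{lem:equilibrium}
Every $m$-local $V$ has an $m$-equilibrium. If $(t,\mu)$ is one, then for every $m$-flow $t'$ and every $m$-local $V'$,
\begin{gather}
\int(N_{t'}+V)\,d\mu=\lambda(V)+\sum_{p,s}\mu(p)\,e^{t(p,s)}\varphi\bigl(t'(p,s)-t(p,s)\bigr),\label{eq:identity}\\
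\lambda(V')\ge\lambda(V)+\int(V'-V)\,d\mu.\label{eq:subgradient}
\end{gather}
\end{lemma}

\begin{proof}
Since $\max_pN_t(p)\ge e^{|t_u|}$ for each face $u$, the infimum defining $\lambda_m(V)$ is attained at some $t$. Consider the patterns $p$ at which the maximum is then attained, and the gradients at $t$ of the corresponding functions $N_t(p)$ of the variables $t_u$. Their convex hull contains $0$, since otherwise a small change of $t$ would decrease all these functions at once. Let $\mu$ give the coefficients of a convex combination equal to $0$. Then \eqref{eq:tight} holds, and \eqref{eq:balance} is the $u$th coordinate of this combination.

For \eqref{eq:identity}, let $r=t'-t$ and write $e^{t'}=e^t+e^tr+e^t\varphi(r)$. After summing over $s$ and integrating, the middle term contributes
\[\sum_ur_u\bigl(\mu(O_u)e^{t_u}-\mu(I_u)e^{-t_u}\bigr)=0.\]
Now use \eqref{eq:tight}. Finally, \eqref{eq:identity} shows that every $m$-flow $t'$ satisfies
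\[\max(N_{t'}+V')\ge\int(N_{t'}+V')\,d\mu\ge\lambda(V)+\int(V'-V)\,d\mu.\qedhere\]
\end{proof}

Next we extract a labeled graph from an equilibrium. On this graph, $t$ will be nearly the gradient of a bounded function. The method of building a finite graph from balanced weights is familiar from work of Bowen \cite{Bowen}. This is the step that uses the nonamenability of $\Gamma$.

\begin{lemma}\label{lem:graph}
Let $(t,\mu)$ be an $m$-equilibrium. Let $P\subseteq P_m$ satisfy $\mu(P)\ge0.97$, and suppose that $\mu(p)>0$ and $|t(p,s)|\le0.01$ for all $p\in P$ and $s\in S$. Let $\eta>0$, and let $L$ be a positive integer. Then there are a connected $m$-labeled graph $Q$ of rank two with labels in $P$, and reals $\zeta_v\in[0,1]$ for $v\in Q$, such that:
\begin{enumerate}
\item $|\zeta_{vs}-\zeta_v-t(p_v,s)|\le\eta$ whenever $vs$ is defined.
\item Every sphere of radius at most $L$ in the tree $T_Q$ has at most three points.
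\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in\{a,b\}$, and let $u$ be an $s$-face such that $O_u$ meets $P$. Then $|t_u|\le0.01$, and $\mu(I_u)>0$ by \eqref{eq:balance}. For $p\in O_u\cap P$ and $q\in I_u$ put
\[\nu_s(p,q)=\mu(p)\mu(q)/\mu(I_u),\]
and let $\nu_s$ vanish on all other pairs. For these $p$ and $q$, \eqref{eq:balance} gives
\begin{equation}\label{eq:marginals}
\sum_{q'}\nu_s(p,q')=\mu(p),\qquad\sum_{p'}\nu_s(p',q)\le e^{-2t_u}\mu(q).
\end{equation}
Hence $\nu_s(P\times P)\ge0.97-0.03e^{0.02}\ge0.93$.

Let $w$ be the measure on $\mathbb R$ with density $e^{-2r}$, so that $w(\Delta-r)=e^{2r}w(\Delta)$. Partition $[0,1)$ into half-open intervals of a common length at most $\eta$. A \define{type} is a pair $(p,\Delta)$, where $p\in P$ and $\Delta$ is one of these intervals. Give it the weight $\mu(p)w(\Delta)$. For $s\in\{a,b\}$, give the pair of types $(p,\Delta),(q,\Delta')$ the $s$-weight
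\[\nu_s(p,q)\,w\bigl(\Delta\cap(\Delta'-t(p,s))\bigr).\]
By \eqref{eq:marginals}, the total $s$-weight leaving $(p,\Delta)$ is at most $\mu(p)w(\Delta)$. The total entering $(q,\Delta')$, where $q\in I_u$, is at most
\[e^{-2t_u}\mu(q)\,w(\Delta'-t_u)=\mu(q)w(\Delta').\]

Let $w_0=w([0,1))$, which exceeds $0.43$. The types have total weight at most $w_0$. The $a$-weights and $b$-weights together total at least $2\cdot0.93\cdot(w_0-0.01)>w_0$.

Multiply all weights by a large number. Round the weights of types up, and create that many vertices of each type. Round the $s$-weights down, and create that many $s$-edges between each pair of types. The two bounds above allow us to do this so that each vertex has at most one outgoing and one incoming $s$-edge. For a vertex $v$ of type $(p,\Delta)$, let $p_v=p$ and let $\zeta_v$ be the left endpoint of $\Delta$. We get a labeled graph satisfying (1), with more edges than vertices. So some component $Q_0$ has rank at least two.

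It remains to arrange (2). Choose noncommuting $g,g'\in H_{Q_0}$. Their axes in $T_{Q_0}$ have bounded intersection. Hence, for large $n$, the axes of $g$ and $g'^ngg'^{-n}$ are at distance greater than $2L$. Divide each of these two axes by a power of its translation to obtain a cycle of length greater than $2L$. Join the two cycles by a copy of the shortest path between the axes. The result is a graph $Q$ of rank two. It inherits labels and numbers $\zeta_v$ from its natural map to $Q_0$, so (1) still holds. All vertices of $T_Q$ have degree two or three, and those of degree three are more than $2L$ apart. This gives (2).
\end{proof}

We can now show that a set which barely raises $\lambda$ can be avoided. The last step of the proof is the usual ground state substitution for Schr\"odinger operators. It expresses the fact that on a line, every attractive potential raises the top of the spectrum.

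\begin{lemma}\label{lem:avoid}
There is a $\beta>0$ such that for every $\theta>0$ there is an $\epsilon>0$ with the following property. Let $V$ be $m$-local with $0\le V\le\beta$, let $(t,\mu)$ be an $m$-equilibrium for $V$, and let $D\subseteq P_m$ have $\mu(D)\le0.01$. Let $U\subseteq X$ be open, and suppose that
\[\lambda(V+\theta1_C)\le\lambda(V)+\epsilon\quad\text{for every clopen }C\subseteq U.\]
Then there are a connected $m$-labeled graph $Q$ of rank two with no label in $D$, and a filling $\Sigma$, such that $\iota_\Sigma(z)\gamma\notin U$ for all $z\in2^{H_Q}$ and $\gamma\in T_Q$.
\end{lemma}

\begin{proof}
The function $\chi(r)=e^r\varphi(-r)=1-e^r+re^r$ vanishes at $0$ and has derivative $re^r$. Let $\beta=0.01\min\{\chi(0.01),\chi(-0.01)\}$. Given $\theta$, choose an integer $L\ge60/\theta$, and put
\[\eta=\frac{\theta}{600L},\qquad\epsilon=\min\Bigl\{\eta,\ \frac{\varphi(\eta)}{200},\ \frac{\varphi(-\eta)}{200}\Bigr\}.\]
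None of these numbers depends on $m$.

Write $U$ as an increasing union of clopen sets $C_i$. For each $i$ there is a flow $t_i$, of some level $m_i\ge m$, with
\begin{equation}\label{eq:certificate}
N_{t_i}+V+\theta1_{C_i}\le\lambda(V)+\epsilon\quad\text{on }X.
\end{equation}
Lemma~\ref{lem:game} gives an $m$-flow $t^*_i$ and strategies $\sigma^i_{p,s}$. By part (2) of that lemma, $N_{t^*_i}+V\le\lambda(V)+\epsilon$ on $P_m$.

Apply \eqref{eq:identity} with $t'=0$. Since $\lambda(V)\ge4$, we get $\sum_{p,s}\mu(p)\chi(t(p,s))\le\beta$. Thus the patterns with $|t(p,s)|>0.01$ for some $s$ have measure at most $0.01$.

Now apply \eqref{eq:identity} with $t'=t^*_i$. The sum on its right side is at most $\epsilon$, and $e^{t(p,s)}\ge1/2$ on the remaining patterns. So among these, the patterns with $|t^*_i(p,s)-t(p,s)|>\eta$ for some $s$ also have measure at most $0.01$.

Consequently, the set of $p\notin D$ such that
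\[\mu(p)>0,\qquad|t(p,s)|\le0.01,\qquad|t^*_i(p,s)-t(p,s)|\le\eta\qquad(s\in S)\]
has measure at least $0.97$. Since $P_m$ is finite, we may pass to a subsequence and assume that this is the same set $P$ for all $i$. Let $Q$ and $\zeta$ be given by Lemma~\ref{lem:graph}, and write $T=T_Q$. Let $\Sigma_i$ be the filling which assigns $\sigma^i_{p_v,s}$ to $(v,s)$.

We claim that $\iota_{\Sigma_i}(z)\gamma\notin C_i$ for all $z$ and all $\gamma\in T$. Fix $z$, let $x=\iota_{\Sigma_i}(z)$, and put
\[\tau(\gamma,s)=t_i(x\gamma,s),\qquad\psi(\gamma)=e^{\zeta_{o\gamma}}\qquad(\gamma\in T).\]
Fix $\gamma\in T$ and let $p=p_{o\gamma}$. Then $(x\gamma)|m=p$ by Lemma~\ref{lem:iota}, so \eqref{eq:tight} and \eqref{eq:certificate} give
\[\theta1_{C_i}(x\gamma)+\sum_{s\in S}e^{\tau(\gamma,s)}\le\sum_{s\in S}e^{t(p,s)}+\epsilon.\]
If $\gamma s\notin T$, then $x\gamma$ follows $\sigma^i_{p,s}$, and so $\tau(\gamma,s)\ge t^*_i(p,s)\ge t(p,s)-\eta$. If $\gamma s\in T$, then $\psi(\gamma s)/\psi(\gamma)\ge e^{t(p,s)-\eta}$. Since $e^{t(p,s)-\eta}\ge e^{t(p,s)}-2\eta$ and $\epsilon\le\eta$, we obtain
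\begin{equation}\label{eq:pointwise}
\theta1_{C_i}(x\gamma)\le\sum_{s:\,\gamma s\in T}\Bigl(\frac{\psi(\gamma s)}{\psi(\gamma)}-e^{\tau(\gamma,s)}\Bigr)+9\eta.
\end{equation}

Let $f\colon T\to[0,1]$ have finite support. Multiply \eqref{eq:pointwise} by $\psi(\gamma)^2f(\gamma)^2$ and sum over $T$. For an edge $\{\gamma,\gamma'\}$ of $T$, with $\gamma'=\gamma s$, we have $\tau(\gamma',s^{-1})=-\tau(\gamma,s)$. Hence
\[\psi(\gamma)^2f(\gamma)^2e^{\tau(\gamma,s)}+\psi(\gamma')^2f(\gamma')^2e^{\tau(\gamma',s^{-1})}\ge2\psi(\gamma)\psi(\gamma')f(\gamma)f(\gamma').\]
Collecting the terms belonging to each edge, we find that
\begin{multline*}
\theta\sum_{\gamma\in T,\ x\gamma\in C_i}\psi(\gamma)^2f(\gamma)^2\\
\le\sum_{\{\gamma,\gamma'\}}\psi(\gamma)\psi(\gamma')\bigl(f(\gamma)-f(\gamma')\bigr)^2+9\eta\sum_{\gamma\in T}\psi(\gamma)^2f(\gamma)^2.
\end{multline*}

Suppose that $x\gamma_0\in C_i$ for some $\gamma_0\in T$. Take $f(\gamma)=\max\{0,1-|\gamma_0^{-1}\gamma|/L\}$. By Lemma~\ref{lem:graph}(2), $f$ is nonzero on at most $3L$ vertices of $T$. It changes along at most $3L$ edges, each time by $1/L$. As $1\le\psi<3$, we get
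\[\theta\le27/L+243\eta L\le0.45\,\theta+0.405\,\theta.\]
This contradiction proves the claim.

For each $i$, consider the set of fillings $\Sigma$ of $Q$ such that $\iota_\Sigma(z)\gamma\notin C_i$ for all $z$ and all $\gamma\in T$. These sets are closed and decreasing, and the claim shows that they are nonempty. By compactness, some filling belongs to all of them.
\end{proof}

Here is the promised Ramsey theorem.

\begin{lemma}\label{lem:cover}
Let $X=\bigcup_{n\in\omega}A_n$, where each $A_n$ is closed. Then there are a connected labeled graph $Q$ of rank two and a filling $\Sigma$ such that for every $\gamma\in T_Q$, the set $\{\iota_\Sigma(z)\gamma:z\in2^{H_Q}\}$ is contained in a single $A_n$.
\end{lemma}

\begin{proof}
Suppose not. Let $U_n=X\setminus A_n$, and let $\beta$ be as in Lemma~\ref{lem:avoid}.

We first prove the following claim. Let $V\ge0$ be locally constant, let $\delta>0$ satisfy $V+\delta\le\beta$, and let $M\ge1$. Then there are a locally constant $V'$ with $V\le V'\le V+\delta$, and a clopen $D\subseteq\bigcap_{n<M}U_n$, such that
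\begin{equation}\label{eq:gain}
\lambda(V'+\delta1_D)\ge\lambda(V')+\delta/100.
\end{equation}

Let $\theta=\delta/M$, and take $\epsilon$ from Lemma~\ref{lem:avoid}. Consider all the functions
\[V+\theta\sum_{n<M}1_{Z_n},\qquad Z_n\subseteq U_n\text{ clopen}.\]
On these functions $\lambda$ is bounded by $4+\beta$. Fix sets $Z_n$ for which $\lambda$ is within $\epsilon$ of its supremum, and let $V'$ be the corresponding function. Put
\[D=\bigcap_{n<M}Z_n,\qquad U=\bigcup_{n<M}(U_n\setminus Z_n).\]
By compactness, any clopen $C\subseteq U$ is covered by clopen sets $C_n\subseteq U_n\setminus Z_n$, for $n<M$. Then $V'+\theta1_C\le V+\theta\sum_{n<M}1_{Z_n\cup C_n}$, and so $\lambda(V'+\theta1_C)\le\lambda(V')+\epsilon$.

Choose $m$ so that $V$ and the $Z_n$ are $m$-local, and let $(t,\mu)$ be an $m$-equilibrium for $V'$. Suppose $\mu(D)\le0.01$, and take $Q$ and $\Sigma$ from Lemma~\ref{lem:avoid}. For each $\gamma\in T_Q$ there is an $n<M$ with $p_{o\gamma}\notin Z_n$. All the points $\iota_\Sigma(z)\gamma$ then lie outside $Z_n$ and outside $U$, and hence in $A_n$. This contradicts our assumption. So $\mu(D)>0.01$, and \eqref{eq:subgradient} gives \eqref{eq:gain}. The claim is proved.

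Now put $\delta_M=1000^{-M}\beta$ and $V_1=0$. Given $V_M$, apply the claim to $V_M$, $\delta_M$, and $M$ to get $V'_M$ and $D_M$, and let
\[V_{M+1}=V'_M+\delta_M1_{D_M}.\]
Since $V_M\le V_{M+1}\le V_M+2\delta_M$, the hypothesis $V_M+\delta_M\le\beta$ holds at every stage.

For each $N$, choose an equilibrium for $V_N$ at a level where $V'_M$ and $D_M$ are local for all $M<N$. Extend its measure to a Borel probability measure $\mu_N$ on $X$. For $M<N$, monotonicity, \eqref{eq:gain}, and \eqref{eq:subgradient} give
\[\frac{\delta_M}{100}\le\lambda(V_N)-\lambda(V'_M)\le\int(V_N-V'_M)\,d\mu_N\le\delta_M\,\mu_N(D_M)+\sum_{j>M}2\delta_j.\]
The last sum is less than $\delta_M/200$, so $\mu_N(D_M)\ge1/200$.

Let $\mu$ be the weak$^*$ limit of a subsequence of the $\mu_N$. Each $D_M$ is clopen, so $\mu(D_M)\ge1/200$. Therefore $\mu(\bigcap_{n<M}U_n)\ge1/200$ for all $M$. But $\bigcap_nU_n$ is empty, which is a contradiction.
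\end{proof}

The map $\iota_\Sigma$ is an injective homomorphism, but it need not be a reduction, because the strategies may write other points of its range into the side branches. Generic codes are a standard remedy for this kind of problem, as in the theorem of Slaman and Steel on arithmetic equivalence in \cite{MSS}. We use random codes, making them too long to be guessed from the information that Lemma~\ref{lem:iota}(2) makes available.

\begin{lemma}\label{lem:reduction}
Let $\Sigma$ be a filling of a connected $m$-labeled graph $Q$ of rank two, and write $\iota=\iota_\Sigma$. There are a free subgroup $K\le H_Q$ of rank two and a continuous $K$-equivariant injection $\kappa\colon2^K\to2^{H_Q}$ with the following property: if $\iota\kappa(z)$ and $\iota\kappa(z')$ lie in the same $\Gamma$-orbit, then $z$ and $z'$ lie in the same $K$-orbit.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_4\in H_Q$ freely generating a subgroup of rank four. Let $K_0=\langle g_1,g_2\rangle$ and $J=\langle g_3,g_4\rangle$. There is an integer $c\ge0$ such that
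\begin{equation}\label{eq:cancel}
|gj|\ge|g|+|j|-c\qquad(g\in K_0,\ j\in J).
\end{equation}
Indeed, otherwise arbitrarily long reduced words could be read from the base vertex in finite graphs for both $K_0$ and $J$. A repeated pair of vertices along such a word would yield a nontrivial element of $K_0\cap J$.

Let $J_r=\{j\in J:|j|=r\}$. Since $J$ has exponential growth, there is an $\alpha>1$ with $|J_r|\ge\alpha^r$ for infinitely many $r$. Finitely generated subgroups of $\Gamma$ are undistorted, so for large $n$ the group $K=\langle g_1^n,g_2^n\rangle$ satisfies $|K\cap B_r|=o(\alpha^r)$. For $z\in2^K$, write $z[i]$ for $z\restrict(K\cap B_i)$.

We will choose positive integers $r_i$ with $r_{i+1}>r_i+i+m+c$, and functions $\xi_i\colon2^{K\cap B_i}\to2^{J_{r_i}}$. Given these, define
\[\kappa(z)(g)=z(g),\qquad\kappa(z)(gj)=\xi_i\bigl((zg)[i]\bigr)(j)\qquad(g\in K,\ j\in J_{r_i}),\]
and let $\kappa(z)$ vanish elsewhere. This is well defined because $K\cap J$ is trivial. The map $\kappa$ is continuous, injective, and $K$-equivariant.

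Suppose that $r_l$ and $\xi_l$ have been chosen for $l<i$, and consider candidates for $r_i$ and $\xi_i$. For $\gamma\in B_i$, consider the string
\begin{equation}\label{eq:string}
\bigl(\iota\kappa(z)(\gamma j,m)\bigr)_{j\in J_{r_i}}.
\end{equation}
By Lemma~\ref{lem:iota}(2), it depends only on $\gamma$ and the values of $\kappa(z)$ in $B_{r_i+|\gamma|+m}$. If $gj$ lies in this ball, with $g\in K$ and $j\in J_{r_l}$, then \eqref{eq:cancel} gives
\[|g|\le r_i-r_l+|\gamma|+m+c.\]
In particular $l\le i$, so later choices do not affect the string. It is determined by $\gamma$, by $y=z[r_i+2i+m+c]$, and by the values of $\xi_i$ on the set
\[Z(\gamma,y)=\{(zg)[i]:g\in K,\ |g|\le|\gamma|+m+c\}.\]

Choose $\xi_i$ uniformly at random. For fixed $\gamma$ and $y$, and fixed $y'\in2^{K\cap B_i}$ outside $Z(\gamma,y)$, the probability that $\xi_i(y')$ equals the string \eqref{eq:string} is $2^{-|J_{r_i}|}$. As $r_i\to\infty$ with $i$ fixed, the number of triples $(\gamma,y,y')$ is $2^{o(\alpha^{r_i})}$. We can therefore choose $r_i$ and $\xi_i$ so that none of these equalities holds. This completes the construction.

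Now suppose that $\iota\kappa(z')=\iota\kappa(z)\gamma$. By Lemma~\ref{lem:iota}(1), the string \eqref{eq:string} is $\xi_i(z'[i])$. Hence for every $i\ge|\gamma|$ there is a $g\in K$ with $|g|\le|\gamma|+m+c$ and $z'[i]=(zg)[i]$. One $g$ works for infinitely many $i$, and then $z'=zg$.
\end{proof}

We now return to $E_\infty$ and put the pieces together.

\begin{thm}\label{thm:main}
Let $\{R_i\}_{i\in\omega}$ be $F_\sigma$ binary relations on $2^\Gamma$ whose union contains $E_\infty$. Then there are a continuous embedding $\Phi$ of $E_\infty$ into itself and an injective group homomorphism $\rho\colon\Gamma\to\Gamma$ such that for every $\gamma\in\Gamma$:
\begin{enumerate}
\item $\Phi(z\gamma)=\Phi(z)\rho(\gamma)$ for all $z$.
\item There is a finite composition $R$ of the relations $R_i$ such that $\Phi(z)\mathrel{R}\Phi(z\gamma)$ for all $z$.
\end{enumerate}
\end{thm}

\begin{proof}
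After splitting the $R_i$ into countably many pieces, we may assume that they are closed.

We first embed the shift on $X$ into $E_\infty$ by a routine coding, as in \cite{DJK}. Let $\gamma\mapsto\tilde\gamma$ be the isomorphism of $\Gamma$ onto $\tilde\Gamma=\langle a^3,b^3\rangle$ with $\tilde a=a^3$ and $\tilde b=b^3$. The Schreier graph on the right cosets of $\tilde\Gamma$ is infinite and locally finite, and has no loops. Choose $w_0,w_1,\ldots\in\Gamma$ so that the cosets $\tilde\Gamma,\tilde\Gamma w_0,\tilde\Gamma w_1,\dots$ are at pairwise distance at least $3$. Define $\pi\colon X\to2^\Gamma$ by
\[\pi(x)(\tilde\gamma)=\pi(x)(\tilde\gamma a)=1,\qquad\pi(x)(\tilde\gamma w_k)=x(\gamma,k),\]
with all other values $0$. Then $\pi$ is continuous and injective, and $\pi(x\gamma)=\pi(x)\tilde\gamma$. Also, $\pi(x)(\delta)=\pi(x)(\delta a)=1$ exactly when $\delta\in\tilde\Gamma$. So if $\pi(y)=\pi(x)\delta$, then $\delta=\tilde\gamma$ for some $\gamma$, and $y=x\gamma$.

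For each $(i_s)_{s\in S}\in\omega^S$, form the closed set
\[\{x\in X:\pi(x)\mathrel{R_{i_s}}\pi(xs)\text{ for all }s\in S\}.\]
These countably many sets cover $X$. Take $Q$ and $\Sigma$ from Lemma~\ref{lem:cover}, and let $\iota=\iota_\Sigma$. For each $\gamma\in T_Q$ and $s\in S$, a single $R_i$ relates $\pi(\iota(z)\gamma)$ to $\pi(\iota(z)\gamma s)$ for all $z$. Given $h\in H_Q$, follow a walk in $T_Q$ from $1$ to $h$. This yields a finite composition of the $R_i$ which relates $\pi\iota(z)$ to $\pi\iota(zh)$ for all $z$.

Finally, take $K$ and $\kappa$ from Lemma~\ref{lem:reduction}, and fix an isomorphism of $\Gamma$ with $K$. Under the resulting identification of $2^\Gamma$ with $2^K$, the map $\Phi=\pi\iota\kappa$ is as required. Here $\rho$ is this isomorphism followed by $g\mapsto\tilde g$.
\end{proof}

\section{Corollaries and open problems}\label{sec:cor}

Each result in the introduction comes from a suitable choice of the relations $R_i$.

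\begin{proof}[Proof of Theorem~\ref{thm:groups}]
If $\Gamma\le G$, then extension by zero is a continuous reduction from $E_\infty$ to the shift relation on $2^G$. So (1) implies (2). A reduction of $E_\infty$ is countable-to-one, so (2) implies (3).

Suppose that $f$ is as in (3), and write the action of $G$ on the right. For $g\in G$, the relation
\[R_g=\{(x,y):f(x)g=f(y)\}\]
is closed. These relations cover $E_\infty$, and any finite composition of them is contained in one of them. Take $\Phi$ from Theorem~\ref{thm:main}, and let $F=f\Phi$. There are $g_a,g_b\in G$ such that $F(za)=F(z)g_a$ and $F(zb)=F(z)g_b$ for all $z$. Let $\gamma\mapsto g_\gamma$ be the homomorphism from $\Gamma$ to $G$ determined by these two elements. Then $F(z\gamma)=F(z)g_\gamma$ for all $z$ and $\gamma$.

Suppose that $g_\gamma=1$ for some $\gamma\ne1$. Then $F$ is invariant under $\gamma$. Since $\gamma$ has infinite order, it has a dense orbit in $2^\Gamma$, so the continuous function $F$ is constant. But $F$ is countable-to-one. Hence $\gamma\mapsto g_\gamma$ is injective.
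\end{proof}

The proof gives more. If $G$ does not contain $F_2$, then every continuous homomorphism from $E_\infty$ to a continuous action of $G$ is constant on a compact set on which $E_\infty$ is still universal.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\{\phi_i\}$ be the generating family and let $f$ be the reduction. Apply Theorem~\ref{thm:main} to the $F_\sigma$ relations
\[R_i=\{(x,y):\phi_i(f(x))=f(y)\}.\]
The family is closed under composition. So for each $\gamma$ there is an $i$ with $\phi_i(f\Phi(z))=f\Phi(z\gamma)$ for all $z$. Thus $f\Phi$ is a uniform reduction from $E_\infty$ to $E$. Since $E_\infty$ is uniformly universal and uniform reductions compose, $E$ is uniformly universal.
\end{proof}

Marks \cite{M17} proved that many-one equivalence on $2^\omega$ is not uniformly universal with respect to the many-one reductions. These are the continuous maps $x\mapsto x\circ r$, for computable $r\colon\omega\to\omega$, so Theorem~\ref{thm:uniform} applies.

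\begin{cor}
There is no continuous reduction from $E_\infty$ to many-one equivalence on $2^\omega$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:unions}]
For (1), apply Theorem~\ref{thm:main} with $R_n=E_n$. Every finite composition of these relations is contained in one of them. So there is an $n$ with $\Phi(z)\mathrel{E_n}\Phi(za)$ and $\Phi(z)\mathrel{E_n}\Phi(zb)$ for all $z$. Thus $\Phi$ is a homomorphism from $E_\infty$ to $E_n$. It is an embedding into $E_n$, since it is an embedding into $E_\infty\supseteq E_n$.

For (2), identify $\Gamma$ with $\omega$ by a computable bijection, so that $E_\infty$ is contained in $\equiv_T$. The relations $E_n\cap E_\infty$ are $F_\sigma$. Take $n$, $\Phi$, and $\rho$ for these relations as above. Let $z$ have an infinite orbit under $a$, and let $x=\Phi(z)$. The points $x\rho(a)^k=\Phi(za^k)$, for $k\in\omega$, are distinct and lie in $[x]_{E_n}$. They are uniformly computable from $x$.
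\end{proof}

\subsection{Some questions on Borel covers}

We used the assumption that the sets $A_n$ are closed when we approximated their complements from inside by clopen sets. This made the function $V$ local, so that the strategies could not change its values along $T_Q$. We do not know what should replace this step for Borel sets.

\begin{question}\label{q:Borel}
Let $X=\bigcup_nA_n$, where each $A_n$ is Borel. Are there a connected graph $Q$ of rank two and an $H_Q$-equivariant Borel injection $\iota\colon2^{H_Q}\to X$ such that for each $\gamma\in T_Q$, all the points $\iota(z)\gamma$ lie in a single $A_n$?
\end{question}

A positive answer would give a positive answer to Question~\ref{q:Thomas} and a negative answer to Question~\ref{q:SS}. The arguments above would apply, with ergodicity of the Bernoulli measure in place of a dense orbit. Lemma~\ref{lem:cover} gives a positive answer when the $A_n$ are $F_\sigma$. We do not know the answer in either of the following cases.

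\begin{question}
Does Question~\ref{q:Borel} have a positive answer for countable covers by $G_\delta$ sets? Does it have a positive answer for finite Borel partitions?
\end{question}

\end{document}
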